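# A Picone identity and a short proof of stability for the σₖ-curvature inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Peteranderl's stability theorem for the sharp $\sigma_k$-curvature inequality on locally conformally flat manifolds, with the same hypotheses, distance and exponents. The main tool is an exact Picone-type identity for the total $\sigma_k$-curvature, proved by one integration by parts.

## 1. The theorem and what is new

Let $2\le k<n/2$, and let $(M^n,g)$ be smooth, closed, connected and locally conformally flat. Write $A_g$ for the Schouten tensor and $\sigma_k(g)=\sigma_k(g^{-1}A_g)$. Let $\Gamma_k$ be the cone of symmetric matrices with $\sigma_1,\dots,\sigma_k>0$. We assume that $g$ is *admissible*, meaning $g^{-1}A_g\in\Gamma_k$ everywhere. Put
$$p=2k,\qquad a=\frac{p}{n-p},\qquad q=na,\qquad g_u=u^{2a}g .$$
Then $d\mathrm{vol}_{g_u}=u^q\,d\mathrm{vol}_g$, $\;q-p=ap$, and $W^{1,p}\subset L^q$. Unmarked integrals, derivatives and norms refer to $g$, and $\|h\|_{1,r}^r=\int(|h|^r+|\nabla h|^r)$.

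Let $\mathcal C$ be the set of smooth $u>0$ for which $g_u$ is admissible, and set
$$E(u)=\int\sigma_k(g_u)\,d\mathrm{vol}_{g_u},\qquad F(u)=\frac{E(u)}{\|u\|_q^p},\qquad Y=\inf_{\mathcal C}F\ge0 .$$
Call $u$ *normalized* if $\|u\|_q=1$, and let $\mathcal M$ be the set of normalized minimizers in $\mathcal C$. The conformal group $G$ acts on functions by $(u)_\Psi=|\det D\Psi|^{1/q}\,u\circ\Psi$. This action is isometric on $L^q$ and preserves $\mathcal C$ and $E$.

For $\gamma\ge0$ put $\beta=\max\{p,2+\gamma\}$ and
$$D_\gamma(u)=\inf_{\lambda>0,\ \Psi\in G,\ v\in\mathcal M}\Big(\|\lambda v^{-1}(u)_\Psi-1\|_{W^{1,2}(g_v)}^{2+\gamma}+\|\lambda v^{-1}(u)_\Psi-1\|_{W^{1,p}(g_v)}^{\beta}\Big).$$
The set $\mathcal M$ is *non-degenerate* if $\mathbb R_+\mathcal M$ is locally a finite-dimensional smooth manifold whose tangent space at each $v\in\mathcal M$ is the kernel of the Hessian of $F$ at $v$.

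**Theorem** (Peteranderl [P, Theorem 1]). *There are $\gamma\ge0$ and $c>0$, depending only on $(M,[g],k)$, such that*
$$F(u)-Y\ge c\,D_\gamma(u)\qquad\text{for all }u\in\mathcal C .$$
*If $\mathcal M$ is non-degenerate, one may take $\gamma=0$.*

**Previous work.** For $k=1$, stability is due to Bianchi and Egnell [BE] on the sphere and to Engelstein, Neumayer and Spolaor [ENS] on general manifolds. For $k=2$ and metrics of positive scalar curvature, it was proved by Frank and Peteranderl [FP] on the sphere and by Wu [W] on nonround positive Einstein manifolds. Both $k=2$ proofs compare with the Yamabe functional and use an energy identity of Case [C]. To my knowledge, [P] contains the only proof of the theorem above.

**What is new.** The contribution of this paper is the proof, which makes three simplifications.

1. An exact identity (Lemma 1) gives coercivity directly in the variable $u$. It replaces the second-variation argument, polarization and weighted integral estimates of [P, Lemma 8, Proposition 9]. The Harnack inequality [P, Lemma 14] is no longer needed.
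2. One application of the inverse function theorem gives a comparison function at which the linear term vanishes exactly. It replaces the two nonlinear decompositions and the separate medium, mixed and high frequency estimates of [P, Lemmas 4, 11–13, 15].
3. The local estimate requires closeness only in $L^q$, where $G$ acts isometrically. Hence we need neither attainment nor continuity of $D_\gamma$ [P, Lemmas 6, 7], nor the Ferrand–Obata theorem and Brezis–Lieb lemma behind them.

Several ideas are retained from earlier work. Combining a finite-dimensional reduction with the Łojasiewicz inequality comes from [S, ENS]. Absorbing lower-order errors at high frequency comes from [FP, P]. Reducing to a large spectral subspace is in the spirit of [AZ]. Stopping a flow at a fixed distance from the minimizers comes from [DEFFL], following an idea of Christ, and is also used in [P].

## 2. Results used

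Besides standard elliptic theory and the analytic inverse function theorem, we use five published facts. None is taken from [P]. The two deep geometric ones, (C) and (D), are those already used to show that minimizers exist, and [P] relies on them as well.

**(A) Gårding's theory** ([G]; see [GW1, Proposition 1]). The set $\Gamma_j$ is an open convex cone. On it, $\sigma_j^{1/j}$ is concave and the Newton tensor $T_{j-1}(B)=\partial\sigma_j/\partial B$ is positive definite. By concavity and homogeneity, $\sigma_j^{1/j}$ is superadditive on $\Gamma_j$, and hence so is $\sigma_j$.

**(B) Divergence structure** [V]. For a locally conformally flat metric $\hat g$, the tensor $T_{k-1}(\hat g^{-1}A_{\hat g})$ is divergence free with respect to $\hat g$.

Let $\Sigma$ be the set of normalized $u\in\mathcal C$ for which $\sigma_k(g_u)$ is constant.

**(C) The Guan–Wang flow** ([GW1, Theorem 1, Lemma 1]; see also [GW2, Theorem 2]). Every normalized $u\in\mathcal C$ is the initial point of a path $(u_t)_{t\ge0}$ of normalized elements of $\mathcal C$, continuous in $C^0$, along which $E$ is nonincreasing. Along some sequence $t_i\to\infty$ we have $u_{t_i}\to u_\infty\in\Sigma$ uniformly and $\sigma_k(g_{u_{t_i}})\to\sigma_k(g_{u_\infty})$ in $L^2$. In particular $E(u_\infty)\le E(u)$.

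**(D) Compactness of exact solutions.** If $M$ is not conformally the round sphere, the solutions $u\in\mathcal C$ of $\sigma_k(g_u)=1$ satisfy $\|u\|_{C^\ell}+\|u^{-1}\|_{C^\ell}\le C_\ell$ for all $\ell$ [LL1, LL2]. Their limits are admissible, because $\sigma_k=0$ on $\partial\Gamma_k$. On the sphere, $\Sigma$ is a single $G$-orbit [V, LL1]. In either case,
$$\Sigma=G\cdot K\quad\text{for a set }K\subset\Sigma\text{ that is compact in }C^2 .$$

**(E) The Łojasiewicz inequality** [Ł]. Let $f\ge0$ be real analytic near a point $x_0$ of a Euclidean space, with $f(x_0)=0$. There are $c>0$ and $\gamma\ge0$ such that $f(x)\ge c\operatorname{dist}(x,f^{-1}(0))^{2+\gamma}$ near $x_0$.

## 3. The Picone identity

For positive $u\in C^2$ define
$$A(u)=g^{-1}A_{g_u},\qquad S(u)=\sigma_k(A(u)),\qquad T(u)=T_{k-1}(A(u)).$$
The index is raised with the fixed metric $g$, so
$$\sigma_k(g_u)=u^{p-q}S(u),\qquad E(u)=\int u^pS(u).$$
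The transformation law of the Schouten tensor reads
$$A(we^{s\varphi})=A(w)-as\,g^{-1}\nabla^2_{g_w}\varphi+a^2s^2\Big(\nabla\varphi\otimes\nabla\varphi-\tfrac12|\nabla\varphi|^2I\Big).\tag{1}$$

Let $w>0$ and $\varphi$ be smooth. By (1) and (B), the derivative of $S(we^{s\varphi})$ at $s=0$ is $-a\,w^{q-p}\operatorname{div}_{g_w}V$, where
$$V=T_{k-1}(g_w^{-1}A_{g_w})\nabla_{g_w}\varphi=w^{p-q}\,T(w)\nabla\varphi .$$
Since $\operatorname{div}_{g_w}V=w^{-q}\operatorname{div}(w^qV)$, this gives
$$\frac{d}{ds}\Big|_{s=0}S(we^{s\varphi})=-a\,w^{-p}\operatorname{div}\big(w^p\,T(w)\nabla\varphi\big).\tag{2}$$

**Lemma 1** (Picone identity). *Let $u,w>0$ be smooth, and put $\varphi=\log(u/w)$ and $u_s=we^{s\varphi}$. Then*
$$E(u)=\int u^pS(w)+ap\int_0^1(1-s)\int u^p\,\langle T(u_s)\nabla\varphi,\nabla\varphi\rangle\,ds .\tag{3}$$

*Proof.* Apply (2) at $u_s$, use $u^pu_s^{-p}=e^{p(1-s)\varphi}$, and integrate by parts:
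$$\frac{d}{ds}\int u^pS(u_s)=-a\int e^{p(1-s)\varphi}\operatorname{div}\big(u_s^p\,T(u_s)\nabla\varphi\big)=ap(1-s)\int u^p\langle T(u_s)\nabla\varphi,\nabla\varphi\rangle .$$
Now integrate over $s\in[0,1]$. ∎

For $k=1$, formula (3) is the classical Picone identity for the conformal Laplacian. For $k=2$ and $w=1$ on the sphere, a further integration by parts turns it into Case's identity [C].

**Lemma 2.** *There is $c=c(n,k)>0$ such that for all $u,w\in\mathcal C$, with $\varphi=\log(u/w)$,*
$$E(u)\ge\int u^pS(w)+c\int u^p\Big(\langle T(w)\nabla\varphi,\nabla\varphi\rangle+|\nabla\varphi|^p\Big).$$

*Proof.* Work at a point where $\nabla\varphi\ne0$, and let $e=\nabla\varphi/|\nabla\varphi|$. For a symmetric matrix $B$, let $B'$ be its restriction to $e^\perp$ as a quadratic form. Since $\sigma_j$ is the sum of the principal $j\times j$ minors,
$$\langle T_{j-1}(B)e,e\rangle=\frac{d}{dt}\Big|_{t=0}\sigma_j(B+t\,e\otimes e)=\sigma_{j-1}(B').$$
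By (A), $B\in\Gamma_k$ therefore implies $B'\in\Gamma_{k-1}$.

The right side of (1) is quadratic in $s$, and $(\nabla\varphi\otimes\nabla\varphi)'=0$. Hence
$$A(u_s)'=(1-s)A(w)'+sA(u)'+\tfrac12a^2s(1-s)|\nabla\varphi|^2I .$$
For $0<s<1$, all three summands lie in $\Gamma_{k-1}$. We use the superadditivity of $\sigma_{k-1}$ and drop the middle term:
$$\langle T(u_s)e,e\rangle\ge(1-s)^{k-1}\langle T(w)e,e\rangle+\binom{n-1}{k-1}\Big(\tfrac12a^2s(1-s)\Big)^{k-1}|\nabla\varphi|^{p-2}.$$
Multiply by $|\nabla\varphi|^2$ and insert the result in (3). ∎

From now on we work with the homogeneous deficit
$$J(u)=E(u)-Y\|u\|_q^p=\|u\|_q^p\,(F(u)-Y),$$
which is nonnegative on $\mathcal C$. For $u=w+th$, the last term of (3) is $O(t^2)$. Therefore
$$DJ(w)h=\int N(w)\,h,\qquad N(w)=p\,w^{p-1}\Big(S(w)-Y\|w\|_q^{p-q}w^{q-p}\Big).\tag{4}$$
By approximation, (4) also holds for $C^2$ functions.

Admissibility is an open condition, so $N=0$ on $\mathcal M$, and thus $\mathcal M\subset\Sigma$. By (C) and (D), $Y=\min_KE$. Consequently $K_0=K\cap\mathcal M$ is nonempty and compact, and $\mathcal M=G\cdot K_0$.

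## 4. The local estimate

Let $\rho(u)=\inf_{v\in\mathcal M}\|u-v\|_q$. This function is $G$-invariant and $1$-Lipschitz on $L^q$, and $\rho\le2$ on normalized functions. Letting $\lambda\to0$ in the definition of $D_\gamma$ shows that $D_\gamma\le2$.

**Proposition 3.** *For each $v\in\mathcal M$ there are $\delta_v>0$ and $\gamma_v\ge0$ with the following property. For every $\gamma\ge\gamma_v$ there is $C$ such that*
$$D_\gamma(u)+\rho(u)^\beta\le C\,J(u)\tag{5}$$
*for all normalized $u\in\mathcal C$ with $\|u-v\|_q<\delta_v$. If $\mathcal M$ is non-degenerate, one may take $\gamma_v=0$.*

*Proof.* Replacing $g$ by $g_v$ and $u$ by $u/v$ leaves $J$, $D_\gamma$ and all $L^q$ distances unchanged. So we may assume
$$v=1,\qquad \mathrm{vol}_g(M)=1,\qquad S(1)=Y.$$
Fix $\alpha\in(0,1)$ and a small ball $\mathcal W$ around $1$ in $C^{2,\alpha}$. We choose it so that every $w\in\mathcal W$ satisfies $\frac12\le w\le2$, $|\nabla w|\le1$ and $A(w)\in\Gamma_k$, with $T(w)$ uniformly positive definite.

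**Step 1: a lower Taylor bound.** We claim that there are $c_0,C_0>0$ such that, for all $u\in\mathcal C$ and all smooth $w\in\mathcal W$, the difference $h=u-w$ satisfies
$$J(u)\ge J(w)+\int N(w)h+c_0\big(\|h\|_{1,2}^2+\|h\|_{1,p}^p\big)-C_0\big(\|h\|_2^2+\|h\|_q^q\big).\tag{6}$$

Put $X=u\nabla\log(u/w)=\nabla h-h\nabla w/w$. Since $u^p\ge w^p+pw^{p-1}h$ and $S(w)>0$, Lemma 2 gives
$$E(u)\ge E(w)+p\int w^{p-1}S(w)h+c\int\big(u^{p-2}|X|^2+|X|^p\big).\tag{7}$$
The weight $u^{p-2}$ is removed by the pointwise inequality
$$|X|^2\le(4u)^{p-2}|X|^2+|X|^p+16h^2 .$$
This is clear where $u\ge\frac14$. Elsewhere $16h^2\ge1$, and $|X|^2\le|X|^p+1$. Using also $|\nabla h|\le|X|+2|h|$ and $|h|^p\le h^2+|h|^q$, we obtain
$$\|h\|_{1,2}^2+\|h\|_{1,p}^p\le C\int\big(u^{p-2}|X|^2+|X|^p+h^2+|h|^q\big).\tag{8}$$
Finally, $u^q\le w^q+qw^{q-1}h+C(h^2+|h|^q)$, and $t\mapsto t^{p/q}$ is concave. Hence
$$\|u\|_q^p\le\|w\|_q^p+p\|w\|_q^{p-q}\int w^{q-1}h+C\int(h^2+|h|^q).\tag{9}$$
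Together, (7)–(9) prove (6).

**Step 2: comparison functions.** The operator $P=-\operatorname{div}(T(1)\nabla\,\cdot\,)$ is elliptic, self-adjoint and nonnegative. Let $H$ be the span of its eigenfunctions with eigenvalue at most $\Lambda$. This is a finite-dimensional space of smooth functions containing $1$. Give $H$ the $L^2$ norm, written $|\cdot|$, and let $\pi$ be the $L^2$-orthogonal projection onto it.

For $h\perp H$ we have $\Lambda\|h\|_2^2\le\|T(1)\|_\infty\|\nabla h\|_2^2$. We can therefore fix $\Lambda>pY$ so large that
$$C_0\|h\|_2^2\le\tfrac12c_0\|h\|_{1,2}^2\qquad\text{for all }h\perp H.\tag{10}$$

The maps $J:\mathcal W\to\mathbb R$ and $N:\mathcal W\to C^{0,\alpha}$ are real analytic, since they are built from bounded linear maps, products, and real powers of positive quantities. By (2) and (4), the operator $L=DN(1)$ is
$$Lh=ap\Big(Ph-pY\big(h-\textstyle\int h\big)\Big).$$
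It is the Hessian at $1$ of both $J$ and $F$, and it preserves $H$ and $H^\perp$. Because $\Lambda>pY$, Schauder theory shows that $L:C^{2,\alpha}\cap H^\perp\to C^{0,\alpha}\cap H^\perp$ is an isomorphism. In particular $\ker L\subset H$.

Consider the analytic map
$$\Theta:\mathcal W\to C^{0,\alpha},\qquad \Theta(w)=\pi w+(I-\pi)N(w).$$
We have $\Theta(1)=1$. The derivative $D\Theta(1)$ is the identity on $H$ and equals $L$ on $H^\perp$, so it is invertible. Thus $\Theta$ has an analytic local inverse. For $\xi$ in a small ball $U\subset H$ around $1$, put $w_\xi=\Theta^{-1}(\xi)\in\mathcal W$. Then $w_1=1$ and
$$\pi w_\xi=\xi,\qquad N(w_\xi)\in H,\qquad \|w_\xi-w_\zeta\|_{C^{2,\alpha}}\le C|\xi-\zeta|\qquad(\xi,\zeta\in U).\tag{11}$$

The relation $N(w_\xi)\in H$ is a second-order equation for $w_\xi$ with smooth data. It is elliptic because $T(w_\xi)>0$. By Schauder theory $w_\xi$ is smooth, so $w_\xi\in\mathcal C$. Therefore
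$$f(\xi):=J(w_\xi)$$
is analytic and nonnegative on $U$, with $f(1)=0$. If $f(\zeta)=0$, then $w_\zeta\in\mathbb R_+\mathcal M$.

**Step 3: reduction to $f$.** Let $u\in\mathcal C$, not necessarily normalized, satisfy $\|u-1\|_q<\delta$ with $\delta$ small. Put
$$\xi=\pi u,\qquad h=u-w_\xi .$$
Then $|\xi-1|<\delta$ and $\|h\|_q\le C\delta$. By (11), $h\perp H$ and $N(w_\xi)\in H$. So the linear term in (6) vanishes for $w=w_\xi$.

The term $\|h\|_2^2$ in (6) is absorbed by (10). Sobolev's inequality gives $\|h\|_q^q\le C\delta^{q-p}\|h\|_{1,p}^p$, so this term is absorbed too when $\delta$ is small. We conclude that
$$J(u)\ge f(\xi)+\tfrac12c_0\big(\|h\|_{1,2}^2+\|h\|_{1,p}^p\big).\tag{12}$$

**Step 4: the finite-dimensional estimate.** By (E), there are $\gamma_v\ge0$ and $c>0$ such that for each $\xi$ near $1$ there is $\zeta\in U$ with
$$f(\zeta)=0,\qquad f(\xi)\ge c\,|\xi-\zeta|^{2+\gamma_v}.\tag{13}$$

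We check that (13) holds with $\gamma_v=0$ when $\mathcal M$ is non-degenerate. In that case the tangent space of $\mathbb R_+\mathcal M$ at $1$ is $\ker L$, on which $\pi$ is the identity. So $\pi$ maps a small neighborhood of $1$ in $\mathbb R_+\mathcal M$ onto a submanifold $Z\subset U$ with tangent space $\ker L$ at $1$. Applying (12) to the minimizers in this neighborhood shows that $f=0$ on $Z$.

By (4) and (11), $\nabla f(\xi)=N(w_\xi)$. The derivative of $\xi\mapsto w_\xi$ at $1$ is the inclusion of $H$, so $D^2f(1)=L|_H$. This form is nonnegative, and its kernel is the tangent space of $Z$. By continuity, $D^2f$ is uniformly positive near $1$ in directions normal to $Z$.

Let $\zeta$ be the point of $Z$ nearest to $\xi$. Then $\xi-\zeta$ is normal to $Z$, and both $f$ and $\nabla f$ vanish at $\zeta$. Taylor's formula gives $f(\xi)\ge c|\xi-\zeta|^2$, as required.

**Step 5: conclusion.** Choose $\delta_v$ so small that (12) and (13) apply whenever $\|u-1\|_q<\delta_v$. Let such a $u$ be normalized, and let $\gamma\ge\gamma_v$. The left side of (5) is bounded, so we may assume $J(u)\le1$.

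With $\zeta$ as in (13), put $m=w_\zeta\in\mathbb R_+\mathcal M$. Since $u-m=h+(w_\xi-w_\zeta)$, estimates (11)–(13) give
$$\|u-m\|_{1,r}\le C\big(J(u)^{1/r}+J(u)^{1/(2+\gamma_v)}\big)\qquad\text{for }r\in\{2,p\}.$$
Hence
$$\|u-m\|_{1,2}^{2+\gamma}+\|u-m\|_{1,p}^{\beta}\le C\,J(u).\tag{14}$$

Take $\lambda=\|m\|_q^{-1}$ and $\tilde v=\lambda m\in\mathcal M$, so that $\lambda\tilde v^{-1}u-1=(u-m)/m$. Since $\frac12\le m\le2$ and $|\nabla m|\le1$,
$$\|\lambda\tilde v^{-1}u-1\|_{W^{1,r}(g_{\tilde v})}\le C\|u-m\|_{1,r}\qquad\text{for }r\in\{2,p\}.$$
Also $\rho(u)\le\|u-\tilde v\|_q\le2\|u-m\|_q\le C\|u-m\|_{1,p}$. Thus (14) implies (5). ∎

## 5. Proof of the theorem

Both $F$ and $D_\gamma$ are scale invariant. So we consider only normalized $u\in\mathcal C$, for which $J(u)=F(u)-Y$.

Cover $K_0$ by finitely many open $L^q$ balls with centers $v_i\in K_0$ and radii $\delta_{v_i}/2$. Put
$$\gamma=\max_i\gamma_{v_i},\qquad \delta=\tfrac14\min_i\delta_{v_i}.$$
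In the non-degenerate case $\gamma=0$.

**Case $\rho(u)\le\delta$.** Since $\mathcal M=G\cdot K_0$, there are $\Psi\in G$ and $i$ with $\|(u)_\Psi-v_i\|_q<\delta_{v_i}$. The quantities $J$, $D_\gamma$ and $\rho$ are $G$-invariant, so Proposition 3 gives
$$D_\gamma(u)+\rho(u)^\beta\le C_1J(u),\tag{15}$$
with $C_1$ independent of $u$.

**Case $\rho(u)>\delta$.** The function $J$ is continuous and positive on the $C^2$-compact, possibly empty, set $K\cap\{\rho\ge\delta\}$. By $G$-invariance, there is $\varepsilon>0$ such that $J\ge\varepsilon$ on $\Sigma\cap\{\rho\ge\delta\}$.

Follow the path $u_t$ of (C) starting at $u$. If $\rho(u_t)=\delta$ for some $t$, then (15) gives
$$J(u)\ge J(u_t)\ge\delta^\beta/C_1 .$$
Otherwise $\rho(u_t)>\delta$ for all $t$, by continuity. Then $\rho(u_\infty)\ge\delta$, and $J(u)\ge J(u_\infty)\ge\varepsilon$. Since $D_\gamma\le2$, in either event
$$J(u)\ge\tfrac12\min\{\varepsilon,\ \delta^\beta/C_1\}\,D_\gamma(u).$$
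Together with (15), this proves the theorem. ∎
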